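\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fD}{\mathfrak D}
\newcommand{\ep}{\varepsilon}
\newcommand{\1}{\mathbf 1}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Stochastic wave equation with rough noise]{A short proof of well-posedness for the nonlinear stochastic wave equation with rough noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

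\begin{abstract}
We give an elementary proof of the theorem of Liu, Hu and Wang on strong existence and uniqueness for the equation
$\partial_t^2u=\partial_x^2u+\sigma(t,x,u)\dot W$ on the line, where $W$ is Brownian in time and a fractional Brownian motion of index $H\in(1/4,1/2)$ in space. The proof works inside one light cone and uses a single linear estimate. It does not need the condition $\sigma(t,x,0)=0$, and it gives uniqueness among all mild solutions.
\end{abstract}

\maketitle
{\hypersetup{hidelinks}\tableofcontents}

\section{Introduction}

This paper is about the stochastic wave equation
\begin{equation}\label{SWE}
\begin{cases}
\partial_t^2u(t,x)=\partial_x^2u(t,x)+\sigma(t,x,u(t,x))\dot W(t,x),\qquad (t,x)\in[0,T]\times\RR,\\
u(0,\cdot)=u_0,\qquad \partial_tu(0,\cdot)=v_0 ,
\end{cases}
\end{equation}
with deterministic initial data. The noise is $\dot W=\partial_t\partial_xW$, for a centered Gaussian field $W$ such that
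\begin{equation}\label{cov}
\EE[W(t,x)W(s,y)]=\tfrac12(s\wedge t)\big(|x|^{2H}+|y|^{2H}-|x-y|^{2H}\big).
\end{equation}
Unless stated otherwise, $\frac14<H<\frac12$.

The classical theory \cite{Walsh,Dalang} covers $H\ge\frac12$. Below $\frac12$, Balan, Jolis and Quer-Sardanyons \cite{BJQ15,BJQ16} solved \eqref{SWE} for affine $\sigma$. Nonlinear coefficients were first treated for the heat equation, by Hu, Huang, L\^e, Nualart and Tindel \cite{HHLNT} when $\sigma(0)=0$, and then by Hu and Wang \cite{HW} in weighted spaces. For the wave equation, strong existence and uniqueness is the main theorem of Liu, Hu and Wang \cite[Theorem 2.6]{LHW}, who assume $\sigma(t,x,0)=0$. Later work such as \cite{LW} builds on that theorem, and we know of no other proof of it. Our aim is to give a short one.

The obstacle is that the It\^o isometry for $W$ involves spatial increments of the integrand. The increments of $\sigma(v)-\sigma(u)$ contain the product of $v-u$ with an increment of $u$. Gronwall's lemma therefore applies only after one has bounded the increments of $u$ pathwise, uniformly in time. In \cite{HHLNT,HW,LHW} this bound comes from the factorization method, on the whole line. Since the wave kernel is not a semigroup, \cite{LHW} writes it as a sum of four convolutions and estimates the resulting singular kernels case by case. The solution is then obtained by smoothing the noise, by compactness, and by the Yamada--Watanabe theorem.

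We replace all of this by three observations.
\begin{enumerate}[leftmargin=*]
\item The wave kernel is half the indicator of an interval $J$, and the norm of $\1_Jf$ in the isometry is given by an exact formula that involves $f$ on $J$ only. This reduces the problem to a bounded cone.
\item On a bounded cone the order of the moments is no longer tied to the spatial integrability of the data. All moments are available, and Kolmogorov's criterion gives the pathwise bound.
\item Only one of the two fields being compared has to obey that bound. Comparing two approximate solutions gives existence, and the same computation with an arbitrary solution in place of one of them gives uniqueness.
\end{enumerate}
The argument removes the condition $\sigma(t,x,0)=0$, weakens the assumption on the data and improves the H\"older exponent. It also gives short proofs of the other two results of \cite{LHW}: weak existence for Lipschitz $\sigma$, and the necessity of $H>\frac14$, for which see also \cite{BJQ17,SSX}. The statements in \cite{LHW} need small corrections, listed in Remark~\ref{r.corr}.

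Several ingredients are borrowed. Localizing on an event where the increments are bounded is the idea of \cite{HHLNT}, and \eqref{four} below is a one-sided form of an inequality used there and in \cite{LHW}. Moment norms with a supremum in space were used for the affine equation in \cite{BJQ15}. The splitting in Lemma~\ref{l.cut} is standard for fractional Sobolev norms. Li and Wang \cite{LW} recently used it to study mixed increments of the solution of \eqref{SWE}; they also obtain moment bounds for increments with exponent $H$ for H\"older data, taking well-posedness from \cite{LHW}. Approximation by a small delay is Carath\'eodory's method, applied to stochastic equations in \cite{BM}. The weak limit is identified by a known smoothing device; see for example \cite{DGT}.

The paper is arranged as follows. Section~\ref{s.2} fixes the setting and states the results. Section~\ref{s.3} proves the linear estimate and constructs the approximate solutions. The proof of the main theorem ends in Section~\ref{s.strong}, and Section~\ref{s.weak} treats weak existence. Section~\ref{s.5} deals with $H\le\frac14$. Appendix~\ref{a.Z} shows that the solution lies in the space used in \cite{LHW}, and Appendix~\ref{a.ex} contains two counterexamples.

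We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, $|J|$ for the length of an interval $J$, and $f(t)$ for $f(t,\cdot)$. We also put
\[
\beta=\tfrac12-H,\qquad \mu(dx,dy)=|x-y|^{2H-2}dx\,dy,\qquad \fD_hf(t,x)=f(t,x+h)-f(t,x).
\]
The condition $H>\frac14$ says that $\beta<H$. The notation $A\lesssim B$ stands for $A\le CB$, where $C$ may depend on the equation, on the exponents in use and on the bounded region under consideration, but not on any parameter of approximation or localization.

\section{Preliminaries and main results}\label{s.2}

We work on a probability space with a complete filtration $(\cF_t)$. The field $W$ is taken continuous and adapted, and its time increments after $t$ are independent of $\cF_t$. All random fields are taken jointly measurable. For a random function $\phi$ on an interval $J$, possibly $J=\RR$, and for $q\ge2$, set
\[
[\phi]_{q,J}^2=\iint_{J^2}\|\phi(x)-\phi(y)\|_q^2\,\mu(dx,dy).
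\]
We drop $q$ when $\phi$ is deterministic. We shall often use the elementary identity
\begin{equation}\label{power}
\iint_{J^2}|x-y|^{2\gamma}\mu(dx,dy)=C_{\gamma,H}|J|^{2\gamma+2H},\qquad\gamma>\beta .
\end{equation}

We need only the basic properties of the It\^o integral against $W$, valid for $0<H<\frac12$; see \cite{HHLNT}. An adapted field $F$ vanishing outside a bounded set is \emph{integrable} (it belongs to the class $\Lambda_H$ of \cite{HHLNT,LHW}) exactly when
\[
\|F\|_\Lambda^2:=\int_0^\infty[F(s)]_{2,\RR}^2\,ds<\infty .
\]
Its integral is centered, vanishes almost surely on the event $\{F\equiv0\}$, and satisfies
\begin{equation}\label{BDG}
\Big\|\int F\,dW\Big\|_2^2=c_H\|F\|_\Lambda^2,\qquad
\Big\|\int F\,dW\Big\|_q^2\le C_{q,H}\int_0^\infty[F(s)]_{q,\RR}^2\,ds\quad(q\ge2),
\end{equation}
with $c_H>0$. The second bound is the Burkholder--Davis--Gundy inequality followed by Minkowski's inequality.

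For $z=(t,x)$ let $D_z(s)=\{y:|y-x|<t-s\}$, which is empty for $s\ge t$. The stochastic convolution with the wave kernel and the free wave are
\begin{align*}
\Phi f(z)&=\frac12\int_0^t\!\!\int_\RR\1_{D_z(s)}(y)f(s,y)\,W(ds,dy),\\
I_0(z)&=\frac{u_0(x+t)+u_0(x-t)}2+\frac12\int_{x-t}^{x+t}v_0(y)\,dy .
\end{align*}
For a field $X$ we abbreviate $\Sigma X(t,x)=\sigma\big(t,x,I_0(t,x)+X(t,x)\big)$.

\begin{defn}
An adapted field $u=I_0+X$ is a \emph{solution} of \eqref{SWE} if, for every $z\in[0,T]\times\RR$, the integrand defining $\Phi\Sigma X(z)$ is integrable and $X(z)=\Phi\Sigma X(z)$ almost surely. It is \emph{strong} if it is adapted to the completed filtration of $W$. A \emph{weak solution} is a solution on some filtered probability space carrying a noise as above.
\end{defn}

The coefficient $\sigma$ is always Borel measurable. In the following hypotheses $L<\infty$ and $\rho\in(\beta,1]$ are constants.
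\begin{enumerate}[start=0,label=\textbf{(A\arabic*)}]
\item\label{A0} $I_0$ is continuous, and there is $\kappa\in(\beta,H]$ such that, for each $N$, we have $[I_0(t)]_J\le C_N|J|^\kappa$ for all $t\le T$ and all intervals $J\subset[-N,N]$.
\item\label{A1} $|\sigma(t,x,0)|\le L$ and
$|\sigma(t,x,u)-\sigma(t,y,v)|\le L|u-v|+L(1+|u|)|x-y|^\rho$.
\item\label{A2} $\sigma'=\partial_u\sigma$ exists and
$|\sigma'(t,x,u)-\sigma'(t,y,v)|\le L|u-v|+L|x-y|^\rho$.
\end{enumerate}
By \eqref{power}, any $I_0$ that is locally H\"older of an order greater than $\beta$ satisfies \ref{A0} with $\kappa=H$.

\begin{thm}\label{t.weak}
Under \ref{A0} and \ref{A1}, equation \eqref{SWE} has a weak solution $u$ with continuous paths. Almost surely $u-I_0$ is H\"older continuous of every order $\gamma<\kappa$ on compact subsets of $[0,T]\times\RR$.
\end{thm}

\begin{thm}[Main theorem]\label{t.main}
Under \ref{A0}, \ref{A1} and \ref{A2}, equation \eqref{SWE} has a strong solution $u$ with continuous paths and with the regularity stated in Theorem~\ref{t.weak}. Every solution $v$ driven by the same noise satisfies $v(z)=u(z)$ almost surely, for each $z$.
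\end{thm}

To compare with \cite{LHW}, fix $p\ge2$, write $\|\cdot\|_*$ for the norm of $L^p(\Omega\times\RR)$, and set
\begin{equation}\label{Z}
Z(f;t)=\|f(t)\|_*^2+\int_\RR\|\fD_hf(t)\|_*^2\,|h|^{2H-2}dh .
\end{equation}
The space $\cZ^p(T)$ of \cite{LHW} is the set of continuous maps $f:[0,T]\times\RR\to L^p(\Omega)$ with $\sup_{t\le T}Z(f;t)<\infty$.

\begin{cor}\label{c.LHW}
Suppose that $\sigma(t,x,0)=0$, that $\partial_u\sigma$ and $\partial_x\partial_u\sigma$ exist and are bounded, and that $\partial_u\sigma$ is Lipschitz in $u$, uniformly in $(t,x)$. Let $I_0\in\cZ^p(T)$ for some $p>1/H$. Then the conclusions of Theorem~\ref{t.main} hold with $\kappa=\min\{H,\frac12-\frac1p\}$, and $u\in\cZ^p(T)$.
\end{cor}

Since $\frac1H<\frac2{4H-1}$ and $\kappa>H-\frac1p$, this covers the range $p>\frac2{4H-1}$, $\gamma<H-\frac1p$ of \cite[Theorem 2.6]{LHW}.

\begin{rmk}\label{r.corr}
We refer to the arXiv text of \cite{LHW}. There the H\"older continuity is asserted for $u$ itself. It has to be read as a statement about the stochastic convolution $u-I_0$: by the corollary, $u$ is locally $\gamma$-H\"older for a given $\gamma<\kappa$ if and only if $I_0$ is, and this does not follow from $I_0\in\cZ^p(T)$ (Example~\ref{e.1}). The weak existence theorem \cite[Theorem 2.5]{LHW} asks only for continuity of $\sigma$ in $x$, which is not enough (Example~\ref{e.2}); this is the reason for the last term in \ref{A1}. Finally, zero initial data must be excluded in \cite[Theorem 2.7]{LHW}, as we do next.
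\end{rmk}

\begin{thm}\label{t.nec}
Let $0<H\le\frac14$ and $\sigma(t,x,u)=u$. If $I_0$ is continuous and not identically zero on $[0,T]\times\RR$, then \eqref{SWE} has no solution.
\end{thm}

\section{Uniform moment bounds}\label{s.3}

\subsection{The stochastic convolution on a cone}

By a \emph{cone} we mean a set
\[
K=\{(t,x):0\le t\le T,\ |x-x_0|\le r-t\},\qquad r>0,\ x_0\in\RR .
\]
If $r\le T$ we call $(r,x_0)$ its \emph{apex}. Every compact subset of $[0,T]\times\RR$ lies in a cone. The sections $K_t=\{x:(t,x)\in K\}$ decrease with $t$, and $D_z(s)\subset K_s$ for $z\in K$. Given $K$, $q\ge2$ and $0\le\theta\le H$, define
\[
\cE_{q,\theta}(f;t)=\sup_{x\in K_t}\|f(t,x)\|_q^2+\sup_{J\subset K_t}|J|^{-2\theta}[f(t)]_{q,J}^2 ,
\]
where $J$ runs over intervals of positive length and $\sup\emptyset=0$. This is a Lebesgue measurable function of $t$, by the projection theorem. We use two cases: $\theta=\kappa$ for a priori bounds, and
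\[
\cE(f;t):=\cE_{2,0}(f;t)=\sup_{x\in K_t}\|f(t,x)\|_2^2+[f(t)]_{2,K_t}^2
\]
for differences.

\begin{lem}\label{l.cut}
If $J$ is an interval with endpoints $a<b$, then
\begin{equation}\label{cut}
[\1_J\phi]_{q,\RR}^2=[\phi]_{q,J}^2+\frac1\beta\int_a^b\|\phi(y)\|_q^2\big((y-a)^{2H-1}+(b-y)^{2H-1}\big)\,dy .
\end{equation}
In particular,
\begin{equation}\label{cut2}
[\1_J\phi]_{q,\RR}^2\le[\phi]_{q,J}^2+C_H|J|^{2H}\sup_{y\in J}\|\phi(y)\|_q^2 .
\end{equation}
\end{lem}

\begin{proof}
Pairs with both points in $J$ give the first term. Pairs with exactly one point $y$ in $J$ give the second, because
\[
\int_{\RR\setminus J}|y-y'|^{2H-2}dy'=\frac{(y-a)^{2H-1}+(b-y)^{2H-1}}{2\beta}.\qedhere
\]
\end{proof}

\begin{prop}\label{p.lin}
Let $f$ be adapted, put $M(t)=\int_0^t\cE_{q,\theta}(f;s)\,ds$, and suppose $M(T)<\infty$. Then $\Phi f$ is defined on $K$, and
\begin{align}
\|\Phi f(z)-\Phi f(z')\|_q^2&\lesssim|z-z'|^{2\theta}M(t\vee t'),\qquad z=(t,x),\ z'=(t',x')\in K,\label{lin1}\\
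\cE_{q,\theta}(\Phi f;t)&\lesssim M(t),\qquad 0\le t\le T.\label{lin2}
\end{align}
\end{prop}

\begin{proof}
By \eqref{cut2} and $\theta\le H$, every interval $J\subset K_s$ satisfies
\begin{equation}\label{cut3}
[\1_Jf(s)]_{q,\RR}^2\lesssim|J|^{2\theta}\cE_{q,\theta}(f;s).
\end{equation}
Taking $J=D_z(s)$ shows that $\Phi f(z)$ is defined. If $D_z(s)$ and $D_{z'}(s)$ are both nonempty, their corresponding endpoints differ by at most $2|z-z'|$. If only one is nonempty, its length is at most $2|z-z'|$. So $\1_{D_z(s)}-\1_{D_{z'}(s)}$ is almost everywhere a signed sum of the indicators of at most two subintervals of $K_s$, each of length at most $2|z-z'|$. Now \eqref{lin1} follows from \eqref{BDG} and \eqref{cut3}. The choice $z'=(0,x)$ bounds the first term of $\cE_{q,\theta}(\Phi f;t)$.

For the second term, take $J\subset K_t$ and $x<y$ in $J$. For $s<t$ we have
\begin{equation}\label{strips}
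\1_{D_{(t,y)}(s)}-\1_{D_{(t,x)}(s)}=\1_{[x,y]+(t-s)}-\1_{[x,y]-(t-s)}\quad\text{a.e.}
\end{equation}
Hence \eqref{BDG} and \eqref{cut2} give
\[
\|\Phi f(t,y)-\Phi f(t,x)\|_q^2\lesssim|x-y|^{2H}M(t)+\sum_\pm\int_0^t[f(s)]_{q,[x,y]\pm(t-s)}^2\,ds .
\]
We integrate this against $\mu$. As $H>\beta$, the first term contributes a multiple of $|J|^{4H}M(t)$ by \eqref{power}. The pairs $x<y$ in $J$ for which $[x,y]$ contains a given point have $\mu$-measure at most $\int_0^{|J|}h\cdot h^{2H-2}dh$. By Tonelli's theorem, therefore,
\[
\iint_{x<y,\ x,y\in J}[\phi]_{q,[x,y]}^2\,\mu(dx,dy)\le\frac{|J|^{2H}}{2H}[\phi]_{q,J}^2
\]
for any $\phi$. Apply this to $\phi=f(s,\cdot\pm(t-s))$. Since $J\pm(t-s)\subset K_s$, we get
\[
[\Phi f(t)]_{q,J}^2\lesssim\big(|J|^{4H}+|J|^{2H+2\theta}\big)M(t)\lesssim|J|^{2\theta}M(t).\qedhere
\]
\end{proof}

The next lemma shows that the proposition applies to every solution. Its proof uses the classical fractional Hardy inequality (see \cite[Theorem 1.1]{FS}): for $0<H<\frac12$, $a\in\RR$ and measurable $\phi:\RR\to\RR$ with bounded support,
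\begin{equation}\label{hardy}
\int_\RR\phi(y)^2|y-a|^{2H-1}dy\le C_H[\phi]_\RR^2 .
\end{equation}

\begin{lem}\label{l.any}
Suppose that $I_0$ is continuous and $|\sigma(t,x,u)|\le L(1+|u|)$. Let $I_0+Y$ be a solution and $K$ a cone with apex in $(0,T]\times\RR$. Then $\int_0^T\cE(\Sigma Y;s)\,ds$ and $\sup_t\cE(Y;t)$ are finite.
\end{lem}

\begin{proof}
Put $F=\1_K\Sigma Y$. The definition of a solution, at the apex, says that $\|F\|_\Lambda<\infty$. By \eqref{cut} and \eqref{hardy}, $[\1_JF(s)]_{2,\RR}\lesssim[F(s)]_{2,\RR}$ for every bounded interval $J$. Thus $\|Y(z)\|_2\lesssim\|F\|_\Lambda$ for all $z\in K$, and $\|\Sigma Y\|_2$ is bounded on $K$. Also $[\Sigma Y(s)]_{2,K_s}\le[F(s)]_{2,\RR}$. This proves the first claim, and \eqref{lin2} gives the second.
\end{proof}

\subsection{The approximate solutions}

From here to the end of Section~\ref{s.4} we assume \ref{A0} and \ref{A1}. For $x,y\in K_t$ they imply
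\begin{equation}\label{growth}
\begin{aligned}
\|\Sigma X(t,x)\|_q&\lesssim1+\|X(t,x)\|_q,\\
\|\Sigma X(t,x)-\Sigma X(t,y)\|_q&\lesssim\|X(t,x)-X(t,y)\|_q+|I_0(t,x)-I_0(t,y)|\\
&\qquad+\big(1+\|X(t,x)\|_q\big)|x-y|^\rho .
\end{aligned}
\end{equation}
In view of \ref{A0} and \eqref{power}, it follows that
\begin{equation}\label{growth2}
\cE_{q,\kappa}(\Sigma X;t)\lesssim1+\cE_{q,\kappa}(X;t).
\end{equation}
For $0<\ep\le1$ we consider the equation with delay $\ep$:
\begin{equation}\label{delay}
X_\ep=\Phi\Sigma\bar X_\ep,\qquad \bar X_\ep(t,x)=X_\ep\big((t-\ep)^+,x\big).
\end{equation}

\begin{lem}\label{l.approx}
Equation \eqref{delay} has a continuous solution, adapted to the completed filtration of $W$, with $X_\ep(0)=0$. For every cone $K$ and every $q\ge2$ we have $\sup_t\cE_{q,\kappa}(X_\ep;t)\lesssim1$ and
\begin{equation}\label{incr}
\|X_\ep(z)-X_\ep(z')\|_q\lesssim|z-z'|^\kappa,\qquad z,z'\in K,
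\end{equation}
uniformly in $\ep$. For $0<\gamma<\kappa$, again uniformly in $\ep$,
\begin{equation}\label{kolm}
\EE\sup_{z\ne z'\in K}\frac{|X_\ep(z)-X_\ep(z')|}{|z-z'|^\gamma}\lesssim1 .
\end{equation}
\end{lem}

\begin{proof}
Any field that satisfies \eqref{incr} for all $K$ and $q$ has a continuous version that satisfies \eqref{kolm}. This is Kolmogorov's criterion, applied with $q>2/(\kappa-\gamma)$ on a rectangle containing $K$.

Let $X^0=0$ and $X^{k+1}=\Phi\Sigma\bar X^k$, where the bar denotes the delay by $\ep$. Put $m_k(t)=\sup_{s\le t}\cE_{q,\kappa}(X^k;s)$. The sections of $K$ decrease, so $\cE_{q,\kappa}(\bar X^k;s)\le m_k(s)$. By Proposition~\ref{p.lin} and \eqref{growth2}, inductively for all $K$ and $q$, the field $X^{k+1}$ is well defined, has a continuous version, and satisfies
\[
m_{k+1}(t)\le C+C\int_0^tm_k(s)\,ds ,
\]
with $C$ independent of $k$ and $\ep$. Hence $m_k(t)\le Ce^{Ct}$, and \eqref{lin1} gives \eqref{incr} for all the $X^k$ with one constant. Because of the delay, induction also gives $X^{k+1}=X^k$ for $t\le k\ep$. So we may take $X_\ep=X^k$ for any $k\ge T/\ep$.
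\end{proof}

\section{H\"older continuity and well-posedness}\label{s.4}

\subsection{Strong existence and uniqueness}\label{s.strong}

Fix $\gamma\in(\beta,\kappa)$. The error $e_\ep=X_\ep-\bar X_\ep$ caused by the delay is small. Indeed, on a cone \eqref{incr} gives $\|e_\ep(t,x)\|_2\lesssim\ep^\kappa$ and
\[
\|e_\ep(t,x)-e_\ep(t,y)\|_2\lesssim(\ep\wedge|x-y|)^\kappa\le\ep^{\kappa-\gamma}|x-y|^\gamma .
\]
Therefore, by \eqref{power},
\begin{equation}\label{error}
\cE(X_\ep-\bar X_\ep;t)\lesssim\ep^{2(\kappa-\gamma)} .
\end{equation}
Existence and uniqueness will both come from the next estimate.

\begin{prop}\label{p.comp}
Assume also \ref{A2}. Let either $Y=X_\delta$ with $0<\delta\le1$, or $Y=v-I_0$ for a solution $v$, in which case put $\delta=0$. Then for $z\in(0,T]\times\RR$, $R\ge1$ and $\eta>0$,
\begin{equation}\label{comp}
\PP\big(|Y(z)-X_\ep(z)|>\eta\big)\le\frac CR+\frac{C_R}{\eta^2}(\ep+\delta)^{2(\kappa-\gamma)} .
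\end{equation}
The constants do not depend on $\ep$, $\delta$ or $\eta$, and $C$ does not depend on $R$.
\end{prop}

\begin{proof}
Let $K$ be the cone with apex $z=(r,x_0)$. Let $\bar Y$ be $Y$ delayed by $\delta$, and set
\[
U=I_0+\bar X_\ep,\qquad w=\bar Y-\bar X_\ep,\qquad g=\Sigma\bar Y-\Sigma\bar X_\ep ,
\]
so that $Y-X_\ep=\Phi g$. By Lemmas~\ref{l.any} and~\ref{l.approx} and by \eqref{growth2}, $\cE(g;\cdot)$ is integrable and $\cE(Y-X_\ep;\cdot)$ is bounded. Consider the events
\[
A_t=\big\{|X_\ep(s,x)-X_\ep(s,y)|\le R|x-y|^\gamma\ \text{for all }s\le t\text{ and }x,y\in K_s\big\}.
\]
They decrease with $t$, they satisfy $A_t\in\cF_t$, and $\PP(A_r^c)\le C/R$ by \eqref{kolm}. We write $\1_Af$ for the field $\1_{A_t}f(t,x)$.

\smallskip\noindent\textbf{Step 1: the nonlinear term.}
Fix $t$ and omit it from the notation. We have $g(x)=\sigma(x,U(x)+w(x))-\sigma(x,U(x))$. Hence $|g(x)|\le L|w(x)|$, and
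\begin{align*}
g(x)-g(y)&=\sigma\big(y,U(y)+w(x)\big)-\sigma\big(y,U(y)+w(y)\big)\\
&\quad+w(x)\int_0^1\Big(\sigma'\big(x,U(x)+\lambda w(x)\big)-\sigma'\big(y,U(y)+\lambda w(x)\big)\Big)d\lambda .
\end{align*}
On $A_t$, for $x,y\in K_t$, this gives
\begin{equation}\label{four}
|g(x)-g(y)|\le L|w(x)-w(y)|+L|w(x)|\,b(x,y),
\end{equation}
where
\[
b(x,y)=|x-y|^\rho+|I_0(t,x)-I_0(t,y)|+R|x-y|^\gamma .
\]
The function $b$ is deterministic, and $\iint_{K_t^2}b^2d\mu\lesssim R^2$ by \ref{A0} and \eqref{power}. Multiply \eqref{four} by $\1_{A_t}$, take second moments and integrate against $\mu$. The result is
\begin{equation}\label{lip}
\cE(\1_Ag;t)\lesssim R^2\,\cE(\1_Aw;t).
\end{equation}

\smallskip\noindent\textbf{Step 2: Gronwall's lemma.}
On $A_t$ the fields $g$ and $\1_Ag$ agree up to time $t$, so $\Phi g(t,x)=\Phi(\1_Ag)(t,x)$ almost surely on $A_t$. Let $\varphi(t)=\cE(\1_A(Y-X_\ep);t)$. Using \eqref{lin2}, \eqref{lip} and \eqref{error} in turn, we find
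\[
\varphi(t)\lesssim\int_0^t\cE(\1_Ag;s)\,ds\lesssim R^2\int_0^t\cE(\1_Aw;s)\,ds
\lesssim R^2\int_0^t\big(\varphi(s)+(\ep+\delta)^{2(\kappa-\gamma)}\big)ds .
\]
As $\varphi$ is bounded, Gronwall's lemma yields
\[
\EE\big[\1_{A_r}|Y(z)-X_\ep(z)|^2\big]=\varphi(r)\le C_R(\ep+\delta)^{2(\kappa-\gamma)} .
\]
Chebyshev's inequality now gives \eqref{comp}.
\end{proof}

To pass to the limit in \eqref{delay} we use the following lemma, which does not need \ref{A2}.

\begin{lem}\label{l.limit}
Let the fields $Y_n$ vanish at $t=0$ and satisfy \eqref{incr} with $q=2$ on every cone, uniformly in $n$. If $Y_n(z)\to X(z)$ in $L^2(\Omega)$ for every $z$, then
$\|\1_{D_z}(\Sigma Y_n-\Sigma X)\|_\Lambda\to0$ for every $z$.
\end{lem}

\begin{proof}
The limit $X$ obeys the same bounds as the $Y_n$. Put $g_n=\Sigma Y_n-\Sigma X$. Then $\|g_n(s,x)\|_2\to0$ at every point. On a cone containing $z$, \eqref{growth} gives $\|g_n(s,x)\|_2\lesssim1$ and
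\[
\|g_n(s,x)-g_n(s,y)\|_2\lesssim|x-y|^{\kappa\wedge\rho}+|I_0(s,x)-I_0(s,y)| .
\]
Integrate \eqref{cut} in $s$, with $J=D_z(s)$ and $\phi=g_n(s)$. By \ref{A0} and \eqref{power}, dominated convergence applies to both terms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Take $Y=X_\delta$ in \eqref{comp}, and let first $\ep,\delta\to0$ and then $R\to\infty$. This shows that $X_\ep(z)$ is Cauchy in probability for each $z$. Its moments are bounded by \eqref{incr}, so it converges in every $L^q(\Omega)$ to a limit $X(z)$. The field $X$ is adapted to the completed filtration of $W$ and inherits \eqref{incr}. By Kolmogorov's criterion it has a version that is locally H\"older of every order less than $\kappa$.

By \eqref{error}, $\bar X_\ep(z)\to X(z)$ in $L^2(\Omega)$ as well. Lemma~\ref{l.limit} and the isometry \eqref{BDG} allow us to let $\ep\to0$ in \eqref{delay}. We obtain $X=\Phi\Sigma X$, so $u=I_0+X$ is a strong solution.

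If $v$ is any solution, \eqref{comp} with $Y=v-I_0$ shows that $X_\ep(z)\to v(z)-I_0(z)$ in probability. Hence $v(z)=u(z)$ almost surely.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.LHW}]
The mean value theorem gives \ref{A2} with $\rho=1$. Then \ref{A1} follows from $\sigma(t,x,u)=\int_0^u\sigma'(t,x,\xi)\,d\xi$ and the boundedness of $\sigma'$. By H\"older's inequality,
\[
[I_0(t)]_J^2\le\int_\RR\int_J|\fD_hI_0(t,x)|^2dx\,|h|^{2H-2}dh\le|J|^{1-2/p}Z(I_0;t).
\]
The condition $p>1/H$ is equivalent to $\frac12-\frac1p>\beta$. So \ref{A0} holds with the stated $\kappa$, and Theorem~\ref{t.main} applies. The additional assertion $u\in\cZ^p(T)$ is Lemma~\ref{l.Z}.
\end{proof}

\subsection{Weak existence}\label{s.weak}

\begin{proof}[Proof of Theorem~\ref{t.weak}]
By \eqref{kolm} and the Arzel\`a--Ascoli theorem, the laws of $(X_\ep,W)$ are tight for locally uniform convergence. The theorems of Prokhorov and Skorokhod give $\ep_n\to0$ and copies $(X_n,W_n)$ of $(X_{\ep_n},W)$ that converge almost surely to a pair $(X,\widetilde W)$. Independence is preserved under convergence in law. Hence $\widetilde W$ is a noise in the sense of Section~\ref{s.2} for the completed filtration generated by $(X,\widetilde W)$. The field $X$ inherits \eqref{incr}, and with it the asserted regularity. The fields $\bar X_n$, delayed by $\ep_n$, converge to $X$ locally uniformly, and in $L^2$ at each point by uniform integrability.

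Fix $z$ and put $F_n=\frac12\1_{D_z}\Sigma\bar X_n$ and $F=\frac12\1_{D_z}\Sigma X$, extended by zero to negative times. Almost surely $F_n\to F$ uniformly, and $\|F_n-F\|_\Lambda\to0$ by Lemma~\ref{l.limit}. It remains to prove that $X(z)=\int F\,d\widetilde W$.

Let $\psi_a$ be a smooth probability density supported in $(0,a)\times(-a,a)$. Convolution with $\psi_a$ preserves adaptedness, is a contraction for $\|\cdot\|_\Lambda$, and tends strongly to the identity as $a\to0$. By the stochastic Fubini theorem and integration by parts,
\[
\int F*\psi_a\,d\widetilde W=\iint\widetilde W\cdot(F*\partial_s\partial_y\psi_a)\,dy\,ds=:S_a(F,\widetilde W).
\]
The same formula holds on the original space. There, \eqref{delay} and \eqref{BDG} give an identity that depends only on the law of $(X_{\ep_n},W)$, and so carries over to the copies:
\[
\|X_n(z)-S_a(F_n,W_n)\|_2^2=c_H\|F_n-F_n*\psi_a\|_\Lambda^2 .
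\]
For fixed $a$ we have $S_a(F_n,W_n)\to S_a(F,\widetilde W)$ almost surely. By Fatou's lemma,
\[
\Big\|X(z)-\int F*\psi_a\,d\widetilde W\Big\|_2^2\le c_H\|F-F*\psi_a\|_\Lambda^2 .
\]
Letting $a\to0$ completes the proof.
\end{proof}

\section{Necessity of \texorpdfstring{$H>\frac14$}{H>1/4}}\label{s.5}

The boundary term in \eqref{cut} also provides a lower bound.

\begin{proof}[Proof of Theorem~\ref{t.nec}]
Suppose that $v$ is a solution. Then $\EE v=I_0$. So there are $t_0\ge0$, $x_0\in\RR$ and $a,c>0$ with $t_0+4a<T$ such that
\[
\|v\|_2\ge|I_0|\ge c\quad\text{on }[t_0,t_0+a]\times[x_0,x_0+4a].
\]
Let $t\in[t_0+2a,t_0+3a]$, let $x<y$ be points of $J=[x_0,x_0+a]$, and let $s\in[t_0,t_0+a]$. By \eqref{strips}, the stochastic integrand of $v(t,y)-v(t,x)$ at time $s$ equals $v(s)/2$ on the interval $[x,y]+(t-s)\subset[x_0,x_0+4a]$, and it vanishes to the right of this interval. In the isometry \eqref{BDG} keep only these times $s$, and only the pairs with one point in the interval and one to its right. This gives
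\[
\|v(t,y)-v(t,x)\|_2^2\ge\operatorname{Var}\big(v(t,y)-v(t,x)\big)\ge c'\int_0^{y-x}h^{2H-1}dh=c''|x-y|^{2H},
\]
with $c',c''>0$. Since $H\le\frac14$,
\[
[v(t)]_{2,J}^2\ge c''\iint_{J^2}|x-y|^{4H-2}dx\,dy=\infty
\]
for all such $t$. But $J\subset D_{(T,x_0)}(t)$, so the integrand in the equation for $v(T,x_0)$ is not integrable. This is a contradiction.
\end{proof}

\appendix

\section{The solution space \texorpdfstring{$\cZ^p(T)$}{Zp(T)}}\label{a.Z}

\begin{lem}\label{l.Z}
Under the hypotheses of Corollary~\ref{c.LHW}, the solution belongs to $\cZ^p(T)$.
\end{lem}

\begin{proof}
In this case $|\sigma(t,x,u)|\lesssim|u|$ and
\[
|\sigma(t,x,u)-\sigma(t,y,v)|\lesssim|u-v|+|u|\,(|x-y|\wedge1).
\]
With the notation \eqref{Z}, it follows that $Z(\Sigma X;t)\lesssim1+Z(X;t)$.

Apply \eqref{cut} with $q=p$ and $J=[x,x+h]$, and take the norm of $L^{p/2}(dx)$. By Minkowski's inequality,
\begin{align*}
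\Big\|[\1_{[x,x+h]}f(s)]_{p,\RR}^2\Big\|_{L^{p/2}(dx)}
&\lesssim\iint_{[0,h]^2}\|\fD_{a-b}f(s)\|_*^2\,\mu(da,db)+h^{2H}\|f(s)\|_*^2\\
&\le(h+h^{2H})Z(f;s).
\end{align*}
We insert this in \eqref{BDG}, first for the intervals $D_z(s)$ and then for those in \eqref{strips}, and obtain
\[
\|\Phi f(t)\|_*^2\lesssim\int_0^tZ(f;s)\,ds,\qquad
\|\fD_h\Phi f(t)\|_*^2\lesssim(|h|\wedge1)^{2H}\int_0^tZ(f;s)\,ds .
\]
For $|h|>1$ the second bound follows from the first. As $\frac14<H<\frac12$, we conclude that $Z(\Phi f;t)\lesssim\int_0^tZ(f;s)\,ds$.

The induction in Lemma~\ref{l.approx}, with $Z$ in place of $\cE_{q,\kappa}$, now bounds $Z(X_\ep;t)$ uniformly in $\ep$ and $t$. By Fatou's lemma the bound passes to $X=u-I_0$. Continuity in $L^p(\Omega)$ follows from \eqref{incr}.
\end{proof}

\section{Two examples}\label{a.ex}

\begin{exm}\label{e.1}
Let $p>\frac2{4H-1}$, which means that $\beta<H-\frac1p$, and choose $\alpha$ strictly between these two numbers. Take $\sigma=0$, $v_0=0$ and $u_0(x)=|x|^\alpha(1-|x|)^+$. Then $\|\fD_hI_0(t)\|_*\lesssim(|h|\wedge1)^\alpha$, so $I_0\in\cZ^p(T)$. The solution is $u=I_0$, and near the origin it is not H\"older of any order $\gamma\in(\alpha,H-\frac1p)$.
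\end{exm}

\begin{exm}\label{e.2}
Let $a(x)=\sum_{n\ge1}n^{-2}\cos(2^nx)$. For any nonnegative smooth bump $\chi\neq0$, the Fourier transform of $\chi a$ has size of order $n^{-2}$ on an interval of fixed length around $2^n$. Thus $\chi a$ is not in the Sobolev space of order $\beta$, and $[a]_J=\infty$ for every interval $J$.

Take $\sigma(t,x,u)=a(x)u$, $u_0(x)=e^{-x^2}$ and $v_0=0$. This $\sigma$ is continuous, is uniformly Lipschitz in $u$ and vanishes at $u=0$. Also $I_0\in\cZ^p(T)$ for all $p\ge2$. Suppose that $u$ is a continuous weak solution, and apply Lemma~\ref{l.any} to the cone with apex $(T,0)$. Almost surely, for almost every $s$, the pathwise seminorms $[u(s)]_{K_s}$ and $[au(s)]_{K_s}$ are finite. By continuity $\frac12\le u\le2$ in a random neighborhood of the origin. So the quotient $a=(au(s))/u(s)$ has a finite seminorm on some interval, which is impossible.
\end{exm}

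\end{document}
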